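\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{On the generic polynomial Lindenstrauss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary Banach spaces $X$ and $Y$, we show that the $N$-homogeneous polynomials from $X$ to $Y$ whose Aron-Berner extensions fail to attain their norms form a $\sigma$-porous set. We also show that attainment can always be reached by adding an arbitrarily small product of a linear functional and a polynomial of degree $N-1$. Both results come from an averaging lemma for almost norming points, which applies as well to non-homogeneous polynomials, holomorphic functions and multilinear ideals. Finally, examples on $L_1$ show that the exceptional set can be dense and that the degree $N-1$ cannot be lowered.
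\end{abstract}

\maketitle

\section*{Introduction}

Norm attaining functionals are dense in every dual space, by the theorem of Bishop and Phelps \cite{BP}. For operators the analogous statement is false, but Lindenstrauss \cite{Lind} recovered density by asking only that the second adjoint attain its norm. His theorem has been sharpened in several ways. Zizler \cite{Z} showed that the first adjoint suffices, and Poliquin and Zizler \cite{PZ} that a perturbation of rank one suffices. Bachir \cite{Ba} obtained $\sigma$-porosity results for the exceptional operators, one of which concerns adjoints. The multilinear version of the density theorem is due to Acosta, Garc\'ia and Maestre \cite{AGM}.

For homogeneous polynomials the second adjoint is replaced by the Aron-Berner extension. Density was proved in degree $2$ by Aron, Garc\'ia and Maestre \cite{ArGM}, and with vector values by Choi, Lee and Song \cite{CLS}. Carando, Lassalle and Mazzitelli \cite[Theorem~2.3]{CLM} reached all degrees, for polynomials with values in a dual space and defined on a space whose dual is separable and has the approximation property. Recently Falc\'o \cite{F} removed all the hypotheses on the spaces. Two questions remain once density is known: how small is the set of exceptional polynomials, and how simple can the perturbation be? The purpose of this paper is to answer them.

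We prove in Theorem~\ref{main} that, for all real or complex Banach spaces $X$ and $Y$ and every $N$, the exceptional set is $\sigma$-porous in $\cP(^NX;Y)$. In particular, the polynomials whose extensions attain their norms contain a dense $G_\delta$ set. The same holds inside every Banach ideal of polynomials, for the ideal norm. As for the second question, any polynomial of degree at most $N$ can be corrected by a generic polynomial of degree at most $N-1$ (Theorem~\ref{lower}). We deduce that an $N$-homogeneous polynomial can be corrected by a small term $\varphi Q$, with $\varphi$ linear and $Q$ homogeneous of degree $N-1$. Thus the approximant agrees with the given polynomial on a hyperplane (Theorem~\ref{hyperplane}). For $N=1$ this is the rank one perturbation mentioned above.

One might hope for more: a nowhere dense exceptional set, or a perturbation of finite type. Both fail on $L_1$. There the exceptional set is dense for every $N\ge2$ (Proposition~\ref{dense}). For every $N\ge3$ there is an $N$-homogeneous polynomial which is not corrected by any element, however large, of the closed algebra generated by the polynomials of degree at most $N-2$ (Theorem~\ref{sharp}).

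The positive results are instances of one principle, Theorem~\ref{principle}. It also removes the hypotheses on the spaces from the non-homogeneous and holomorphic theorems of Carando and Mazzitelli \cite{CM}, and the stability hypothesis from the theorem for multilinear ideals in \cite{CLM2}. For symmetric multilinear mappings we weaken the hypotheses of \cite{CLM2}, but we do not remove them completely.

The proof uses successive perturbations, as in \cite{Lind}. Substituting averages of contractions into the variables of a polynomial is an idea of Falc\'o \cite{F}, who adds integrals of $P((1-t)x+t\varphi(x)a)$ to $P$ and exploits the positivity of certain deficits. We substitute in one variable at a time, where that positivity is not available, and control all the resulting estimates together by the argument behind Blackwell's approachability theorem \cite{Bl}. This is what lowers the degree of the perturbation. Porosity in variational principles goes back to Deville and Revalski \cite{DR}; see \cite{DPZ} for its relation with infinite games. We refer to \cite{Din} for background on polynomials and to \cite{Zaj} for porous sets.

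\section{Preliminaries}

All Banach spaces are nonzero and over $\K=\R$ or $\C$. We write $X'$, $B_X$ and $S_X$ for the dual, the closed unit ball and the unit sphere of $X$. The spaces of continuous polynomials from $X$ to $Y$ which are $N$-homogeneous, or of degree at most $N$, are denoted by $\cP(^NX;Y)$ and $\cP_N(X;Y)$. We let $\cA(X;Y)$ be the space of uniform limits on $B_X$ of continuous polynomials. In the complex case it consists of the uniformly continuous mappings on $B_X$ which are holomorphic in the interior. For all these mappings $\|\cdot\|$ is the supremum norm on $B_X$, and $Y$ is omitted when $Y=\K$.

The Arens extension of a continuous $N$-linear mapping $\Phi$ is
\[
\ov\Phi(z_1,\dots,z_N)=w^*\text{-}\lim_{\alpha_1}\dots\lim_{\alpha_N}\Phi(x_{1,\alpha_1},\dots,x_{N,\alpha_N}),
\]
where the bounded net $(x_{i,\alpha})_\alpha$ converges weak-star to $z_i$. It has norm $\|\Phi\|$ and is weak-star continuous in its first variable. Reordering the limits gives $N!$ Arens extensions. If $\Phi$ is symmetric, an argument of $\ov\Phi$ which belongs to $X$ can be moved to any position.

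Write $P\in\cP_N(X;Y)$ as $P(x)=\sum_{j=0}^N\Phi_j(x,\dots,x)$, with $\Phi_j$ symmetric and $j$-linear. Its Aron-Berner extension \cite{AB} is $\ov P(z)=\sum_j\ov{\Phi_j}(z,\dots,z)$, and its \emph{polar form} is
\[
A(x_1,\dots,x_N)=\sum_{j=0}^N\binom Nj^{-1}\sum_{i_1<\dots<i_j}\Phi_j(x_{i_1},\dots,x_{i_j}).
\]
The mapping $A$ is symmetric and affine in each variable, $A(x,\dots,x)=P(x)$, and
\begin{equation}\label{AB}
\ov P(z)(y')=\lim_{\alpha_1}\dots\lim_{\alpha_N}y'\big(A(x_{\alpha_1},\dots,x_{\alpha_N})\big)
\end{equation}
for every $y'\in Y'$ and every bounded net $(x_\alpha)$ converging weak-star to $z$. The extension is linear in $P$ and respects multiplication by scalar polynomials. By the Davie-Gamelin theorem \cite{DG}, whose proof is valid over both fields, $\|\ov P\|=\|P\|$ for every polynomial, homogeneous or not. Hence each $f\in\cA(X;Y)$ has an extension $\ov f\colon B_{X''}\to Y''$ with the same norm.

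We say that $f$ is \emph{attaining} if
\[
\ov f(z)(y')=\|f\|\quad\text{for some } z\in B_{X''}\text{ and } y'\in B_{Y'}.
\]
This implies that $\ov f$ attains its norm, and is equivalent to it when $Y=\K$.

A subset $F$ of a metric space is \emph{porous} if there are $c,r_0>0$ such that every ball of radius $r\le r_0$ centered in $F$ contains a ball of radius $cr$ which misses $F$. Countable unions of porous sets are called \emph{$\sigma$-porous}. In a Banach space porous sets are nowhere dense, so the complement of a $\sigma$-porous set contains a dense $G_\delta$ set.

\section{Averaging on slices and the generic Lindenstrauss theorem}

Let $E$ be a linear subspace of $\cA(X;Y)$ with a complete norm $\|\cdot\|_E\ge\|\cdot\|$, and let $f_0\in\cA(X;Y)$. We give $\cE=f_0+E$ the metric $\|f-g\|_E$ and denote its open balls by $D(f,r)$.

Put $\Omega=B_X\times B_{Y'}$. For $f\in\cA(X;Y)$ and $\omega=(x,y')\in\Omega$ write $f[\omega]=\re y'(f(x))$, so that $\|f\|=\sup_\omega f[\omega]$. The \emph{slices} of $f$ are the nonempty sets
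\[
\Omega(f,\delta)=\{\omega\in\Omega: f[\omega]>\|f\|-\delta\},\qquad\delta>0.
\]
For $W\subset\Omega$, let $G(W)$ be the set of those $f\in\cE$ which have a slice contained in $W$. Clearly $G(W\cap W')=G(W)\cap G(W')$. If $f\in G(W)$, then $W$ meets every slice of $f$.

The first lemma collects two standard perturbation estimates.

\begin{lemma}\label{basic}
Let $f\in\cE$, $u\in B_E$, $r>0$ and $0<\eta\le1$.
\begin{enumerate}
\item[(i)] If $\omega_0\in\Omega(f,\eta r/2)$, then
\[
D\big(f+\tfrac r2u,\tfrac{\eta r}2\big)\subset D(f,r)\cap G\big(\{\omega:u[\omega]>u[\omega_0]-4\eta\}\big).
\]
\item[(ii)] There is a set $W$ on which $u[\cdot]$ has oscillation at most $\eta$, and such that $D(f,r)\cap G(W)$ contains a ball of radius $c(\eta)r$. Here $c(\eta)>0$ depends only on $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $t=r/2$. Let $g=f+tu+v$ with $\|v\|_E<t\eta$, so that $g\in D(f,r)$, and let $\omega\in\Omega(g,t\eta)$. Then $g[\omega]>g[\omega_0]-t\eta$ and $f[\omega]<f[\omega_0]+t\eta$. Subtracting, we get
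\[
tu[\omega]>tu[\omega_0]+v[\omega_0]-v[\omega]-2t\eta>tu[\omega_0]-4t\eta .
\]

(ii) Let $p=\lceil4/\eta\rceil$ and $t=r/(2p+2)$. The function $s\mapsto\|f+su\|$ is convex and $1$-Lipschitz, so its average slopes $\sigma_i$ on the intervals $[it,(i+1)t]$ satisfy $-1\le\sigma_0\le\dots\le\sigma_p\le1$. Choose $1\le i\le p$ with $\sigma_i-\sigma_{i-1}\le2/p$. Put $h=f+itu$ and $W=\Omega(h,t/p)$. For $\omega\in W$ we have $\|h\pm tu\|>\|h\|-t/p\pm tu[\omega]$, that is,
\[
\sigma_{i-1}-1/p<u[\omega]<\sigma_i+1/p .
\]
So the oscillation is at most $4/p\le\eta$. Finally, if $g\in D(h,t/(4p))$, then $g\in D(f,r)$ and $\Omega(g,t/(2p))\subset W$.
\end{proof}

Part (i) transfers one inequality from a single point to a whole slice. The next lemma transfers any finite number of inequalities at once, at the price of averaging over several points.

\begin{lemma}\label{average}
Given $m\in\N$ and $M,\eps>0$, there is $0<c\le1$ with the following property. Let $W\subset\Omega$ and $\lambda_1,\dots,\lambda_m\in\R$. Suppose that for each $\omega\in W$ we are given $u_1^\omega,\dots,u_m^\omega\in MB_E$ with $u_i^\omega[\omega]\ge\lambda_i$ for all $i$. Then, for every ball $D\subset G(W)$ of radius $r$, there are $\omega_1,\dots,\omega_T\in W$ such that $D\cap G(W')$ contains a ball of radius $cr$, where
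\[
W'=\Big\{\omega\in\Omega:\ \frac1T\sum_{t=1}^Tu_i^{\omega_t}[\omega]>\lambda_i-\eps\ \text{ for } i=1,\dots,m\Big\}.
\]
\end{lemma}

\begin{proof}
By scaling, we may suppose that $M=1$. Fix $0<\eta\le1$ and $T\in\N$ with
\[
\eta+\sqrt{16m\eta+4m/T}<\eps .
\]
We construct balls $D=D_0\supset D_1\supset\dots\supset D_T$, points $\omega_t\in W$, sets $V_t\subset\Omega$ with $D_t\subset G(V_t)$, and vectors $v_t\in[-2,2]^m$. We write $s_t=v_1+\dots+v_t$, with $s_0=0$.

Suppose that $D_{t-1}=D(f,\rho)$ and $s_{t-1}$ are known. Since $f\in G(W)$, we can pick $\omega_t\in W\cap\Omega(f,\eta\rho/2)$. Set
\[
u=-\frac1{\|s_{t-1}\|_1}\sum_{i=1}^ms_{t-1}(i)\,u_i^{\omega_t}\in B_E,
\]
or $u=0$ if $s_{t-1}=0$. Apply Lemma~\ref{basic}~(i) to $u$ and $\omega_t$, and then apply Lemma~\ref{basic}~(ii) successively to $u_1^{\omega_t},\dots,u_m^{\omega_t}$. We obtain a ball $D_t\subset D_{t-1}$ of radius $\frac\eta2c(\eta)^m\rho$ and a set $V_t$ with $D_t\subset G(V_t)$. On $V_t$ we have $u[\cdot]>u[\omega_t]-4\eta$, and each $u_i^{\omega_t}[\cdot]$ has oscillation at most $\eta$. Pick $\omega_t'\in V_t$ and define
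\[
v_t(i)=u_i^{\omega_t}[\omega_t']-u_i^{\omega_t}[\omega_t].
\]

The inequality $u[\omega_t']>u[\omega_t]-4\eta$ gives $\langle s_{t-1},v_t\rangle\le4\eta\|s_{t-1}\|_1\le8m\eta T$. Therefore
\[
\|s_t\|_2^2\le\|s_{t-1}\|_2^2+16m\eta T+4m,
\]
and so $\|s_T/T\|_2^2\le16m\eta+4m/T$. If $\omega\in V_1\cap\dots\cap V_T$, then $u_i^{\omega_t}[\omega]\ge\lambda_i+v_t(i)-\eta$ for all $i$ and $t$. Averaging over $t$ shows that $\omega\in W'$. Hence $D_T\subset G(W')$, and we can take $c=(\frac\eta2c(\eta)^m)^T$.
\end{proof}

To pass from a construction by nested balls to porosity, we use a quantitative form of the Banach-Mazur argument. By a tree we mean a set of finite sequences which is closed under taking initial segments.

\begin{lemma}\label{tree}
Suppose that an open set $U_p\subset\cE$ and a number $c_p>0$ are attached to each node $p$ of a tree. Assume that $U_\emptyset=\cE$ and that $U_q\subset U_p$ whenever $q$ is an immediate successor of $p$. Assume also that every ball of radius $r\le1$ contained in $U_p$ contains a ball of radius $c_pr$ which lies in $U_q$, for some immediate successor $q$ of $p$. Then, for every $f$ outside a $\sigma$-porous set, there is an infinite branch $(p_n)$ with $f\in U_{p_n}$ for all $n$.
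\end{lemma}

\begin{proof}
Well-order the tree. For $f\in\cE$ put $p_0(f)=\emptyset$, and let $p_{n+1}(f)$ be the first immediate successor $q$ of $p_n(f)$ with $f\in U_q$, if there is one. Let $F_{n,k}$ be the set of those $f$ for which the process stops at $p=p_n(f)$, with $D(f,1/k)\subset U_p$ and $c_p\ge1/k$. It suffices to prove that each $F_{n,k}$ is porous.

Let $f,g\in F_{n,k}$ be at distance less than $1/k$. Then $g\in U_{p_i(f)}$ and $f\in U_{p_i(g)}$ for all $i\le n$. By minimality and induction on $i$, we get $p_n(f)=p_n(g)$. Now, for $r\le1/k$, the ball $D(f,r)$ contains a ball of radius $r/k$ lying in $U_q$, where $q$ is an immediate successor of $p_n(f)$. No $g\in F_{n,k}$ belongs to that ball, since the process for $g$ would continue beyond $p_n(g)=p_n(f)$.
\end{proof}

We can now state the general principle. Let $\cK$ be a convex set of continuous affine mappings from $X$ to $X$ such that:
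\begin{enumerate}
\item[(K1)] $K(B_X)$ is a relatively compact subset of $B_X$, for every $K\in\cK$;
\item[(K2)] every $x\in B_X$ lies in the closure of $\{Kx:K\in\cK\}$.
\end{enumerate}
For $N\ge1$, $P\in\cP_N(X;Y)$ with polar form $A$, and $0\le j\le N$, put
\[
P^{K_1,\dots,K_j}(x)=A(K_1x,\dots,K_jx,x,\dots,x),
\]
which is $P$ itself when $j=0$. We call $P$ \emph{compatible} with $E$ and $\cK$ if, for some such $N$, the polynomials $P^{K_1,\dots,K_j}$ with $1\le j\le N$ and $K_1,\dots,K_j\in\cK$ form a bounded subset of $E$. We do not require that $P\in E$.

\begin{theorem}\label{principle}
Suppose that every element of $\cE$ is a uniform limit on $B_X$ of polynomials compatible with $E$ and $\cK$. Then the elements of $\cE$ which are not attaining form a $\sigma$-porous subset of $\cE$.
\end{theorem}

\begin{proof}
Consider the tree of all finite sequences $p=(D_k,W_k,K_k,P_k)_{k=1}^n$ with the following properties.
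\begin{enumerate}
\item[(a)] $D_1\supset\dots\supset D_n$ are open balls, $W_1\supset\dots\supset W_n$ are subsets of $\Omega$, $D_k\subset G(W_k)$ and $K_k\in\cK$.
\item[(b)] $P_k$ is a compatible polynomial, with a fixed choice $N_k$ of $N$ and polar form $A_k$, and $\|f-P_k\|<1/k$ for all $f\in D_k$.
\item[(c)] If $1\le k=n_0<n_1<\dots<n_j\le n$ and $0\le j\le N_k$, then
\[
P_k^{K_{n_1},\dots,K_{n_j}}[\omega]>\|P_k\|-\frac3k-\sum_{i=1}^j2^{-n_i}\qquad\text{for all }\omega\in W_{n_j}.
\]
\end{enumerate}
Put $U_p=D_n$, with the conventions $D_0=\cE$ and $W_0=\Omega$. Let us check the hypothesis of Lemma~\ref{tree}. Fix $p$ and a ball $D\subset D_n$ of radius $r\le1$.

Suppose first that $n\ge1$. Let $I$ be the finite set of tuples $\iota=(n_0,\dots,n_j)$ as in (c) with $j<N_{n_0}$, and let $\lambda_\iota$ be the corresponding right-hand side. Given $\omega=(x,y')\in W_n$, use (K2) to choose $K_\omega\in\cK$ with $K_\omega x$ so close to $x$ that
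\[
u_\iota^\omega=P_{n_0}^{K_{n_1},\dots,K_{n_j},K_\omega}\quad\text{satisfies}\quad u_\iota^\omega[\omega]\ge\lambda_\iota\quad\text{for all }\iota\in I.
\]
This is possible because the inequalities in (c) are strict. By compatibility, the $u_\iota^\omega$ are bounded in $E$ by a constant depending only on $p$. Lemma~\ref{average} with $\eps=2^{-n-1}$ provides $\omega_1,\dots,\omega_T$, a set $W'$ and a ball $D(g,cr)\subset D\cap G(W')$, where $c$ depends only on $p$. Define $K_{n+1}=\frac1T\sum_tK_{\omega_t}\in\cK$. Since polar forms are affine in each variable,
\[
P_{n_0}^{K_{n_1},\dots,K_{n_j},K_{n+1}}[\omega]=\frac1T\sum_{t=1}^Tu_\iota^{\omega_t}[\omega]>\lambda_\iota-2^{-n-1}\qquad(\iota\in I,\ \omega\in W').
\]
Thus the inequalities in (c) with $j\ge1$ and last index $n+1$ hold on $W'$. If $n=0$ there are no such inequalities, and we take $c=1$, $D(g,cr)=D$, $W'=\Omega$ and any $K_1\in\cK$.

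Next, choose a compatible polynomial $P_{n+1}$ with $\|g-P_{n+1}\|<1/(2n+2)$, and put
\[
D_{n+1}=D\Big(g,\frac{cr}{2n+2}\Big),\qquad W_{n+1}=W_n\cap W'\cap\Omega\Big(P_{n+1},\frac3{n+1}\Big).
\]
Each $f\in D_{n+1}$ satisfies $\|f-P_{n+1}\|<\frac1{n+1}$, whence $\Omega(f,\frac1{n+1})\subset\Omega(P_{n+1},\frac3{n+1})$. So $D_{n+1}\subset G(W_{n+1})$, and we have built an immediate successor of $p$. Lemma~\ref{tree} applies with $c_p=c/(2n+2)$.

It remains to show that $f$ is attaining if $f\in\bigcap_nD_n$ for some infinite branch. Pick $(x_m,y_m')\in W_m$ for each $m$, and fix a free ultrafilter $\mathfrak U$ on $\N$. Define
\[
y'=w^*\text{-}\lim_{m,\mathfrak U}y_m',\qquad a_n=\lim_{m,\mathfrak U}K_nx_m\in B_X,\qquad z=w^*\text{-}\lim_{n,\mathfrak U}a_n\in B_{X''}.
\]
The second limit exists in norm, by (K1). Fix $k$ and write $N=N_k$. If $k<n_1<\dots<n_N\le m$, then (c) gives
\[
\re y_m'\big(A_k(K_{n_1}x_m,\dots,K_{n_N}x_m)\big)>\|P_k\|-4/k .
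\]
The vectors to which $y_m'$ is applied converge in norm along $\mathfrak U$, so
\[
\re y'\big(A_k(a_{n_1},\dots,a_{n_N})\big)\ge\|P_k\|-4/k .
\]
Taking limits along $\mathfrak U$ in $n_N,\dots,n_1$, in this order, and using \eqref{AB}, we get $\re\ov{P_k}(z)(y')\ge\|P_k\|-4/k$. By (b), $\re\ov f(z)(y')\ge\|f\|-6/k$. Since $k$ is arbitrary and $\|\ov f\|=\|f\|$, we conclude that $\ov f(z)(y')=\|f\|$.
\end{proof}

Our main result follows by a suitable choice of $\cK$.

\begin{theorem}\label{main}
Let $X$ and $Y$ be Banach spaces and $N\in\N$. Every $P\in\cP(^NX;Y)$ outside a $\sigma$-porous set is attaining; in particular, its Aron-Berner extension attains its norm.

More generally, the same is true in every Banach space $(E,\|\cdot\|_E)$ of $N$-homogeneous polynomials from $X$ to $Y$ such that, for all $P\in E$ and all operators $T$ on $X$, we have $P\circ T\in E$, $\|P\circ T\|_E\le\|P\|_E\|T\|^N$ and $\|P\|\le\|P\|_E$.
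\end{theorem}

\begin{proof}
Take $f_0=0$, and let $\cK$ be the set of linear operators on $X$ of finite rank and norm at most one. Property (K1) is clear. By the Hahn-Banach theorem every vector is fixed by a contraction of rank one, which gives (K2). Let $P\in E$ have polar form $A$, and let $T_1,\dots,T_N$ be linear contractions. The polarization formula
\[
A(T_1x,\dots,T_Nx)=\frac1{2^NN!}\sum_{\eps_i=\pm1}\eps_1\cdots\eps_N\,P\Big(\sum_{i=1}^N\eps_iT_ix\Big)
\]
shows that the left-hand side defines an element of $E$ of norm at most $\frac{N^N}{N!}\|P\|_E$. Hence every $P\in E$ is compatible, and Theorem~\ref{principle} applies.
\end{proof}

In the complex case, let $H^\infty(X;Y)$ be the space of bounded holomorphic mappings on the open unit ball of $X$, with the supremum norm. For $0<s<1$ and $f\in H^\infty(X;Y)$, the mapping $f_s=f(s\,\cdot)$ belongs to $\cA(X;Y)$.

\begin{corollary}\label{holo}
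Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}
\item[(a)] In each of the spaces $\cP_N(X;Y)$ and $\cA(X;Y)$, the mappings which are not attaining form a $\sigma$-porous set.
\item[(b)] In the complex case, fix $0<s<1$. For every $f\in H^\infty(X;Y)$ outside a $\sigma$-porous set, $f_s$ is attaining. That is, $\ov f$ attains its supremum on $sB_{X''}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\cK$ be the set of constant mappings with value in $B_X$. It is convex and satisfies (K1) and (K2). If $P\in\cP_N(X;Y)$, then
\begin{equation}\label{constants}
\{P^{K_1,\dots,K_j}:1\le j\le N,\ K_i\in\cK\}\quad\text{is a bounded subset of }\cP_{N-1}(X;Y).
\end{equation}
So (a) follows from Theorem~\ref{principle}. For (b), take $E=\{f_s:f\in H^\infty(X;Y)\}$, with the norm carried over from $H^\infty(X;Y)$. By Cauchy's inequalities, bounded subsets of $\cP_{N-1}(X;Y)$ are bounded in $E$. Hence all polynomials are compatible.
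\end{proof}

In the complex case, the density contained in (a) can also be derived from \cite{F} by homogenizing on $X\oplus_\infty\C$. Part (b) gives approximation on the whole unit ball, which is the endpoint case left open at the end of \cite[Section~3]{CM}. Here the approximants are bounded holomorphic mappings, since polynomials are not dense in $H^\infty(X;Y)$.

For the next statement, recall that $X$ has the \emph{metric compact approximation property} if the identity lies in the strong operator closure of the compact linear contractions.

\begin{corollary}\label{multi}
Let $E$ be one of the following spaces:
\begin{enumerate}
\item[(a)] the component $\mathcal I(X_1,\dots,X_N;Y)$ of any Banach ideal $\mathcal I$ of $N$-linear mappings, with the ideal norm;
\item[(b)] the space of continuous symmetric $N$-linear mappings from $X_1\times\dots\times X_1$ to $Y$, where $X_1$ has the metric compact approximation property.
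\end{enumerate}
Then, for every $\Phi\in E$ outside a $\sigma$-porous set, all the Arens extensions of $\Phi$ attain their supremum norm at a common $N$-tuple.
\end{corollary}

\begin{proof}
Regard $\Phi$ as an $N$-homogeneous polynomial $P$ on $X=X_1\oplus_\infty\dots\oplus_\infty X_N$, where all the summands equal $X_1$ in case (b). Then $\|P\|=\|\Phi\|$, and the polar form of $P$ is
\[
A(\xi^1,\dots,\xi^N)=\frac1{N!}\sum_\sigma\Phi\big(\xi_1^{\sigma(1)},\dots,\xi_N^{\sigma(N)}\big),
\]
the sum running over all permutations. So $\ov P$ is the mean of the $N!$ Arens extensions of $\Phi$. If $\ov P(z)(y')=\|\Phi\|$, each of them must take the value $\|\Phi\|$ at $z$ and $y'$.

In case (a), let $\cK$ consist of the operators $T_1\oplus\dots\oplus T_N$, with each $T_i$ a contraction of finite rank. In case (b), let it consist of the operators $T\oplus\dots\oplus T$, with $T$ a compact contraction. Both sets are convex and satisfy (K1) and (K2). In both cases $P^{K_1,\dots,K_j}$ is an average of compositions of $\Phi$ with $N$-tuples of contractions, and in case (b) this average is symmetric. Thus $P$ is compatible.
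\end{proof}

The density in (a) was obtained in \cite{AGM} for the ideal of all mappings and some other ideals, and in \cite{CLM2} under a stability condition. The density in (b) was obtained in \cite{CLM2} when $X_1'$ is separable and has the approximation property and $Y$ is a dual space or has property $(\beta)$. Such spaces $X_1$ have the metric approximation property. We do not know whether the hypothesis in (b) can be dropped.

\section{On the degree of the perturbation}

In Theorem~\ref{principle} the base point $f_0$ need not lie in $E$. This allows us to leave the leading term of a polynomial untouched.

\begin{theorem}\label{lower}
Let $X$ and $Y$ be Banach spaces, $N\in\N$ and $P\in\cP_N(X;Y)$. Then $P+R$ is attaining for every $R$ outside a $\sigma$-porous subset of $\cP_{N-1}(X;Y)$.
\end{theorem}

\begin{proof}
Take $f_0=P$ and $E=\cP_{N-1}(X;Y)$, and let $\cK$ be the set of constant mappings with value in $B_X$. By \eqref{constants}, every element of $\cE$ is compatible.
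\end{proof}

The homogeneous version is obtained by multiplying the lower order terms by powers of a well chosen functional.

\begin{theorem}\label{hyperplane}
Let $X$ and $Y$ be Banach spaces, $N\in\N$, $P\in\cP(^NX;Y)$ and $\eps>0$. There are $\varphi\in S_{X'}$ and $Q\in\cP(^{N-1}X;Y)$ with $\|Q\|<\eps$ such that $P+\varphi Q$ is attaining.
\end{theorem}

\begin{proof}
We may suppose that $\|P\|=1$. Fix $0<\eta<\frac12\min\{\eps,1\}$, and choose $x_0\in B_X$ such that $y_0=P(x_0)$ satisfies $(1+\eta)\|y_0\|>1+3\eta/4$. By Theorem~\ref{lower}, there are $R_j\in\cP(^jX;Y)$, $0\le j<N$, with $\sum_j\|R_j\|<\eta/8$, such that
\[
f=P+\eta y_0+\sum_{j<N}R_j
\]
is attaining, say $\ov f(z)(y')=\|f\|$. Note that $\|f\|\ge\|f(x_0)\|>1+5\eta/8$. Consider the homogenization
\[
F(x,t)=P(x)+\eta t^Ny_0+\sum_{j<N}t^{N-j}R_j(x).
\]
We claim that
\begin{equation}\label{cylinder}
\|F(x,t)\|\le\|f\|\qquad\text{for all } x\in B_X \text{ and } |t|\le1.
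\end{equation}
By homogeneity it is enough to treat $0\le t\le1$. If \eqref{cylinder} fails, there is $v'\in S_{Y'}$ such that $\gamma(s)=\re v'(F(x,s))$ satisfies $\gamma(t)>\|f\|$. With $b=\re v'(y_0)$, this gives $1+5\eta/8<1+\eta t^Nb+\eta/8$, so $t^Nb>1/2$. For $t\le s\le1$ we then have
\[
\gamma'(s)\ge N\eta s^{N-1}b-N\eta/8>0.
\]
Hence $\re v'(f(x))=\gamma(1)>\|f\|$, which is absurd.

Next we find $\varphi\in S_{X'}$ with $z(\varphi)=1$. Let $g=y'\circ f=\sum_{j=0}^Ng_j$, with $g_j$ homogeneous of degree $j$, and let $\phi_j$ be the symmetric form of $g_j$. Define $\psi\in X'$ by
\[
\psi(x)=\sum_{j=1}^Nj\,\ov{\phi_j}(x,z,\dots,z).
\]
Then $z(\psi)=\sum_jj\,\ov{g_j}(z)$, and so
\[
|z(\psi)-N\ov g(z)|\le N\sum_{j<N}\|g_j\|<N.
\]
As $\ov g(z)=\|f\|>1$, we see that $\psi\ne0$. For $x\in B_X$, the function $s\mapsto\re\ov g(z+s(x-z))$ has its maximum over $[0,1]$ at $s=0$. Its derivative there is $\re(\psi(x)-z(\psi))$, because $x$ can be moved to the first position in $\ov{\phi_j}$. It follows that $\|\psi\|\le\re z(\psi)$. Therefore $z(\psi)=\|\psi\|$, and we take $\varphi=\psi/\|\psi\|$.

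Finally, put
\[
Q=\eta\varphi^{N-1}y_0+\sum_{j<N}\varphi^{N-1-j}R_j .
\]
Then $\|Q\|<\eps$ and $(P+\varphi Q)(x)=F(x,\varphi(x))$. By \eqref{cylinder}, $\|P+\varphi Q\|\le\|f\|$. Since $z(\varphi)=1$, we also have $\ov{P+\varphi Q}(z)(y')=\ov f(z)(y')=\|f\|$.
\end{proof}

\section{Examples on $L_1$}

We now show that the results above are sharp, already for scalar polynomials on $L_1=L_1[0,1]$, real or complex. We use two classical facts. First, continuous $j$-linear forms on $L_1$ are given by bounded measurable kernels. Second, scalar polynomials on $L_1$ are weakly sequentially continuous, because $L_1$ has the Dunford-Pettis property \cite{R}. The second fact passes to the elements of $\cA(L_1)$.

The first example shows that ``$\sigma$-porous'' cannot be replaced by ``nowhere dense'' in Theorem~\ref{main}.

\begin{proposition}\label{dense}
For every $N\ge2$, the polynomials whose Aron-Berner extensions do not attain their norms are dense in $\cP(^NL_1)$.
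\end{proposition}

\begin{proof}
Fix $P\in\cP(^NL_1)$ and $\eps>0$. Given $x\in S_{L_1}$ and $0<\delta<1$, multiply $x$ by $\delta^{-1}$ times the indicator function of $\{t:nt-\lfloor nt\rfloor<\delta\}$. As $n\to\infty$, these functions converge weakly to $x$ and their norms tend to $1$. Hence $\|P\|$ is approached on unit vectors whose supports have arbitrarily small measure.

Choose inductively $x_n\in S_{L_1}$, with supports $F_n$, such that $|P(x_n)|\ge\|P\|-1/n$ and $\int_{F_n}|x_k|\le2^{-n}$ for $k<n$. The sets $E_n=F_n\setminus\bigcup_{l>n}F_l$ are pairwise disjoint, and $v_n=x_n1_{E_n}$ satisfies $\|x_n-v_n\|\le2^{-n}$. Take $\varphi_n\in S_{L_\infty}$ supported on $E_n$ with $\varphi_n(v_n)=\|v_n\|$, and take $|\theta_n|=1$ with $P(v_n)=\theta_n|P(v_n)|$. By disjointness, $\sum_n|z(\varphi_n)|\le\|z\|$ for all $z\in L_1''$. So
\[
R(x)=\sum_n\Big(1-\frac1n\Big)\theta_n\varphi_n(x)^N
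\]
defines a polynomial with $\|R\|\le1$. Evaluating at $v_n$ gives $\|P+\eps R\|=\|P\|+\eps$.

The limits in \eqref{AB} can be taken term by term for $R$. Indeed, since $N\ge2$, at each stage one of the remaining factors is a fixed summable sequence. Thus, for $\|z\|\le1$,
\[
|\ov R(z)|\le\sum_n\Big(1-\frac1n\Big)|z(\varphi_n)|^N<1.
\]
Hence $\ov{P+\eps R}$ does not attain its norm.
\end{proof}

Let $\cA_d$ be the closed subalgebra of $\cA(L_1)$ generated by $\cP_d(L_1)$. For $d\ge1$ it contains all finite type polynomials and their uniform limits, of every degree.

\begin{theorem}\label{sharp}
For every $N\ge3$ there is $P\in\cP(^NL_1)$ such that $\ov{P+R}$ fails to attain its norm for every $R\in\cA_{N-2}$.
\end{theorem}

\begin{proof}
Put $d=N-2$. We construct $P$ so that
\begin{align}
|\ov P(z)|&<1&&\text{for all } z\in B_{L_1''},\label{strict}\\
\|P+R\|&=1+\|R\|&&\text{for all } R\in\cA_d.\label{sum}
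\end{align}
These two properties clearly imply the statement.

\emph{The construction.} Take primes $N\le q_1<q_2<\cdots$ with $\sum_k1/q_k<\infty$. Let $S=\prod_k\F_{q_k}^2$, and let $\lambda$ be the product of the uniform probabilities. We work in $L_1(\lambda)$, which is isometric to $L_1$. A \emph{curve of level $k$} is the graph in $\F_{q_k}^2$ of a polynomial of degree less than $d$. There are $q_k^d$ such curves, each with $q_k$ points. Any $j\le d$ points with distinct abscissae lie on exactly $q_k^{d-j}$ of them.

Let $C_k$ be the set of those $\mathbf s=(s_2,\dots,s_N)\in S^{N-1}$ for which the $d+1$ points $s_2(k),\dots,s_N(k)$ have distinct abscissae and lie on a curve. This curve is unique, and we call it $\Gamma_k(\mathbf s)$. We have $\lambda^{N-1}(C_k)\le1/q_k$. The sets $C_k^*=C_k\setminus\bigcup_{l>k}C_l$ are pairwise disjoint, and so are the sets
\[
H_k=\{(s_1,\mathbf s)\in S^N:\ \mathbf s\in C_k^*,\ s_1(k)\in\Gamma_k(\mathbf s)\}.
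\]

Fix a countable dense subset $\mathcal D$ of the unit sphere of $L_1(\lambda)$, made of functions which depend on finitely many coordinates. For $x\in\mathcal D$, fix a unimodular function $h_x$ of the same coordinates with $h_xx=|x|$. Let $\Theta$ be a countable dense subset of $\{\theta\in\K:|\theta|=1\}$. Let $(h_k,\theta_k)_k$ be a sequence of pairs $(h_x,\theta)$, with $x\in\mathcal D$ and $\theta\in\Theta$, in which each such pair occurs infinitely often. Define
\[
\Phi(x_1,\dots,x_N)=\sum_k\Big(1-\frac1k\Big)\theta_k\int_{H_k}\prod_{i=1}^Nh_k(s_i)x_i(s_i)\,d\lambda^N
\]
and $P(x)=\Phi(x,\dots,x)$. The kernel of $\Phi$ is bounded by $1$, so $\|P\|\le\|\Phi\|\le1$.

\emph{Proof of \eqref{strict}.} For $x_2,\dots,x_N$ in the unit ball, put
\[
b_k(x_2,\dots,x_N)=\int_{C_k^*}\prod_{i=2}^N|x_i(s_i)|\,d\lambda^{N-1},
\]
so that $\sum_kb_k\le1$. For $x$ in the unit ball, put $\eps_n(x)=\sup\{\int_F|x|:\lambda(F)\le1/q_n\}$, which tends to $0$ as $n\to\infty$. For fixed $\mathbf s\in C_k^*$, the section of $H_k$ has measure $1/q_k$. Hence, for every $n$,
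\begin{equation}\label{tail}
|\Phi(x,x_2,\dots,x_N)|\le\sum_{k\le n}\Big(1-\frac1k\Big)b_k(x_2,\dots,x_N)+\eps_n(x).
\end{equation}
Write $z$ as the weak-star limit, along an ultrafilter, of a family $(x_\alpha)$ in the unit ball. Along the same ultrafilter, let
\[
\beta_k=\lim_{\alpha_2}\dots\lim_{\alpha_N}b_k(x_{\alpha_2},\dots,x_{\alpha_N}).
\]
Then $\sum_k\beta_k\le1$, and therefore $\beta=\sum_k(1-1/k)\beta_k<1$. Passing to these limits in \eqref{tail} and then letting $n\to\infty$, we get $|\ov\Phi(x,z,\dots,z)|\le\beta$. Since $\beta$ does not depend on $x$, also $|\ov\Phi(z,\dots,z)|\le\beta$. Now $\ov P(z)$ is the mean of the $N!$ Arens extensions of $\Phi$ at $(z,\dots,z)$. All of them have modulus at most $1$, and one has modulus at most $\beta$. This proves \eqref{strict}.

\emph{Proof of \eqref{sum}.} Fix $x\in\mathcal D$ and $\theta\in\Theta$. Let $k$ run through the infinite set of indices for which $(h_k,\theta_k)=(h_x,\theta)$ and $x$ depends only on the coordinates before the $k$-th. For a curve $\Gamma$ of level $k$, put
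\[
x_\Gamma(s)=q_k\,x(s)\,1_\Gamma(s(k)).
\]
Then $h_kx_\Gamma=|x_\Gamma|$ is a probability density. Under it, the first $k-1$ coordinates have the same joint law as under $|x|$, the coordinate $s(k)$ is uniform on $\Gamma$, and the later coordinates keep their original joint law. These three blocks are independent.

Take $N$ independent points with this density. They belong to $H_k$ unless two abscissae coincide at level $k$ or $\mathbf s\in C_l$ for some $l>k$. The probability of this is at most $\rho_k=N^2/q_k+\sum_{l>k}1/q_l$. Consequently,
\begin{equation}\label{Pvalue}
\Big|P(x_\Gamma)-\Big(1-\frac1k\Big)\theta\Big|\le2\rho_k\longrightarrow0,\qquad\text{uniformly in }\Gamma.
\end{equation}

Now choose $\Gamma$ uniformly at random. We claim that $R(x_\Gamma)\to R(x)$ in probability as $k\to\infty$, for every $R\in\cA_d$. The functions with this property form a closed algebra containing the constants. So we may suppose that $R$ is $j$-homogeneous with $1\le j\le d$, say $R(v)=\int L\,v^{\otimes j}\,d\lambda^j$ with $L\in L_\infty(\lambda^j)$. Let $L_k$ be the conditional expectation of $L$ given the first $k-1$ coordinates of each of its variables. Then
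\[
\int L_k\,x_\Gamma^{\otimes j}\,d\lambda^j=\int L_k\,x^{\otimes j}\,d\lambda^j=R(x).
\]
At $j$-tuples whose abscissae at level $k$ are distinct, the count of curves made above gives $\mathbb E_\Gamma|x_\Gamma|^{\otimes j}=|x|^{\otimes j}$. The remaining $j$-tuples have mass at most $j^2/q_k$ for each of the densities $|x_\Gamma|^{\otimes j}$. Thus
\[
\mathbb E_\Gamma|R(x_\Gamma)-R(x)|\le\|x\|_\infty^j\|L-L_k\|_1+2\|L\|_\infty j^2/q_k .
\]
The right-hand side tends to $0$ by the martingale convergence theorem, and the claim follows.

The claim and \eqref{Pvalue} give $\|P+R\|\ge|\theta+R(x)|$. Taking suprema over $\theta$ and $x$, we obtain $\|P+R\|\ge1+\sup_{\|x\|=1}|R(x)|$. It remains to see that this last supremum is $\|R\|$. Let $\|x\|\le1$, and let $(r_n)$ be a weakly null sequence of unit vectors. There are $t_n\in[0,2]$ with $\|x+t_nr_n\|=1$, and $R(x+t_nr_n)\to R(x)$ by weak sequential continuity. This proves \eqref{sum}.
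\end{proof}

Therefore $\cP_{N-1}$ cannot be replaced by $\cP_{N-2}$ in Theorem~\ref{lower} when $N\ge3$. For the same degrees, the polynomial $Q$ in Theorem~\ref{hyperplane} cannot in general be a multiple of $\varphi^{N-1}$, nor even a limit of sums of products of polynomials of degree at most $N-2$.

\end{document}
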